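\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumpt}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[subsection]
\newcommand{\A}{\bm A}\newcommand{\B}{\bm B}\newcommand{\R}{\bm R}
\newcommand{\G}{\bm G}\newcommand{\I}{\bm I}\newcommand{\K}{\bm K}
\newcommand{\W}{\bm W}\newcommand{\V}{\bm V}\newcommand{\U}{\bm U}
\newcommand{\Q}{\bm Q}\newcommand{\LL}{\bm L}\newcommand{\OO}{\bm O}
\newcommand{\x}{\bm x}\newcommand{\y}{\bm y}\newcommand{\z}{\bm z}
\newcommand{\e}{\bm e}\newcommand{\bpi}{\bm\pi}
\newcommand{\ol}{\overline}\newcommand{\ool}[1]{\overline{\overline{#1}}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\calL}{\mathcal L}\newcommand{\calS}{\mathcal S}
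\newcommand{\bbN}{\mathbb N}\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbM}{\mathbb M}
\newcommand{\PP}{\mathsf P}\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Necessary and Sufficient Conditions for the Subexponential\\[1mm]
Asymptotics of GI/G/1-Type Markov Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the stationary tail of a positive recurrent GI/G/1-type Markov chain follows the single-big-jump approximation. One condition on the transition blocks is shown to be necessary and sufficient. It covers stochastic and strictly substochastic phase matrices, assumes no moments, and does not require the tails of different blocks to be asymptotically proportional. The known sufficient conditions are special cases, and the mean drift may now be minus infinity. We also prove that the stationary level is subexponential if and only if an explicit weighted tail of the blocks is. Finally, we give necessary and sufficient conditions for the local asymptotics, including an oscillating formula for periodic chains.
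\end{abstract}

\section{Introduction}

This paper is concerned with heavy tails of the stationary distribution of a Markov chain of GI/G/1 type \cite{GH}. The states are pairs $(k,j)$ of a level $k\in\bbZ_+=\{0,1,\dots\}$ and a phase $j$. The phase set is $\{1,\dots,M_0\}$ at level zero and $\bbM=\{1,\dots,M\}$ at each level $k\in\bbN=\{1,2,\dots\}$. The transition matrix is
\[
\bm T=\begin{pmatrix}
\B(0)&\B(1)&\B(2)&\B(3)&\cdots\\
\B(-1)&\A(0)&\A(1)&\A(2)&\cdots\\
\B(-2)&\A(-1)&\A(0)&\A(1)&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
The following assumption is in force everywhere below.

\begin{assumpt}\label{as}
$\bm T$ is stochastic, irreducible and positive recurrent, and $\A=\sum_{k\in\bbZ}\A(k)$ is irreducible.
\end{assumpt}

Write $(\x(0),\x(1),\dots)$ for the stationary distribution and $\e$ for a column of ones. Let $\bpi>\bm0$ be the left Perron vector of $\A$ with $\bpi\e=1$. A bar denotes a tail sum, so that $\ol\x(k)=\sum_{l>k}\x(l)$ and $\ool\A(k)=\sum_{l>k}\ol\A(l)$. The long-tailed and subexponential classes $\calL$ and $\calS$ are recalled in Appendix~\ref{appA}.

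We first summarize what is known. Let $\A$ be stochastic with $\sum_k|k|\A(k)<\infty$, and put $\sigma=\bpi\sum_kk\A(k)\e<0$. The formula
\begin{equation}\label{old}
\lim_{k\to\infty}\frac{\ol\x(k)}{\PP(Y>k)}
=\frac{\x(0)\bm c_B+\ol\x(0)\bm c_A}{-\sigma}\,\bpi
\end{equation}
was studied under various hypotheses in \cite{AM,Ta,LZ,Ma11,KK}. Kimura, Masuyama and Takahashi \cite[Theorem~3.1.1]{KMT} proved it for general GI/G/1-type chains. They also treated strictly substochastic $\A$ and local asymptotics. The weakest hypothesis we know of is that of Masuyama \cite[Theorem~3.1]{Ma16}:
\begin{equation}\label{mas}
\frac{\ool\A(k)\e}{\PP(Y>k)}\to\bm c_A,\qquad
\frac{\ool\B(k)\e}{\PP(Y>k)}\to\bm c_B,\qquad Y\in\calS,
\end{equation}
with $\bm c_A$ and $\bm c_B$ not both zero. These are sufficient conditions. They compare all blocks with one reference tail and, for stochastic $\A$, require a finite drift. Related theorems of this kind are available for suprema of modulated random walks \cite{JL,AS,FKZ07} and for chains without phases \cite{BK}.

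More is known for the supremum of an ordinary random walk. Korshunov \cite{Ko} showed that the analogue of \eqref{old} forces the integrated tail to be subexponential; see \cite[Chapter~5]{FKZ} for this and for local results. Denisov, Foss and Korshunov \cite{DFK04} found the asymptotics when the negative part of the increment has infinite mean, assuming that the increment is long-tailed and that a weighted integrated tail is subexponential.

In this paper we replace the sufficient conditions by an exact one. Let $\|\cdot\|$ be the sum of the absolute values of the entries. For $n\in\bbN$ and $k\in\bbZ_+$ define
\begin{gather}
m(n)=\sum_{l=1}^n\bpi\B(-l)\e,\qquad w(n)=\frac{n}{m(n)},\label{w}\\
g_A(k)=\sum_{n\ge1}w(n)\|\A(k+n)\|,\quad
g_B(k)=\sum_{n\ge1}w(n)\|\B(k+n)\|,\quad g=g_A+g_B.\label{g}
\end{gather}
These series turn out to converge under Assumption~\ref{as}. The condition is
\begin{equation}\tag{C}\label{C}
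g\in\calL\quad\text{and}\quad
\sum_{l=1}^k[g_A(l-1)-g_A(l)]\,[g(k-l)-g(k)]=o(g(k)).
\end{equation}
Our results are as follows.
\begin{itemize}
\item Let $g$ be heavy-tailed, and exclude the degenerate chains that move upward only from level zero. Then the ratio of $\ol\x(k)\e$ to its single-big-jump approximation has lower limit one, and it converges if and only if \eqref{C} holds (Theorem~\ref{main}).
\item The stationary level is subexponential if and only if $g\in\calS$. This implies \eqref{C}, but not conversely (Theorem~\ref{thS} and Appendix~\ref{appC}). Thus Korshunov's converse does not carry over to general boundary blocks, and \eqref{C} is what replaces it.
\item The approximation is identified for finite drift, for drift $-\infty$, and for strictly substochastic $\A$ (Theorems~\ref{thfin}, \ref{thinf} and \ref{thsub}).
\item The local asymptotics are characterized for finite drift and, under a regularity assumption on the blocks, for strictly substochastic $\A$ (Theorems~\ref{thloc} and \ref{thlocsub}). We do not treat local asymptotics for drift $-\infty$.
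\end{itemize}

Several ideas are borrowed. The matrix framework is that of \cite{GH,ZLB,KMT}. The weight $n/m(n)$ and the scalar prototype of Lemma~\ref{lemW} come from Erickson \cite{Er70,Er73} and \cite{DFK04}. Lemma~\ref{lemlow} is a matrix version of the lower-limit theorems of \cite{Ru,FK,DFK08}, and its proof adapts their use of exponential test functions.

Section~\ref{s2} collects basic facts and studies a renewal matrix. Sections~\ref{s3} and \ref{s4} treat tail and local asymptotics. Section~\ref{s5} compares our assumptions with earlier ones. The appendices contain auxiliary results, the longer proofs, and examples.

\section{The GI/G/1-Type Markov Chain and Its Renewal Matrix}\label{s2}

Inequalities and asymptotic relations between vectors or matrices are entrywise. We write $f\asymp f'$ if $f=O(f')$ and $f'=O(f)$.

\subsection{$R$- and $G$-matrices}

For $\nu,\nu+k\in\bbN$, censor the chain to the levels $0,\dots,\max(\nu,\nu+k)$, and let $\bm\Phi(k)$ be the resulting block from level $\nu$ to level $\nu+k$. It does not depend on $\nu$. For $k\in\bbN$, let $\bm\Phi_0(k)$ be the block from level $0$ to level $k$ of the chain censored to $0,\dots,k$. Put $\U=\sum_{n\ge0}\bm\Phi(0)^n=(\I-\bm\Phi(0))^{-1}$ and
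\[
\R_0(k)=\bm\Phi_0(k)\U,\qquad \R(k)=\bm\Phi(k)\U,\qquad \G(k)=\U\bm\Phi(-k),\qquad k\in\bbN .
\]
Set $\R(k)=\OO$ for $k\le0$, $\R=\sum_k\R(k)$ and $\G=\sum_k\G(k)$. Finally, let $\LL(0)=\I$ and $\LL(k)=\sum_{n=1}^k\G^{*n}(k)$, where $*$ denotes convolution. The entry $[\LL(k)]_{i,j}$ is the probability that the chain started at $(\nu+k,i)$ first enters the levels $0,\dots,\nu$ at $(\nu,j)$.

We use the following known identities, valid for $k\in\bbN$ (see \cite{GH,ZLB} and \cite[Sections~2.1 and 2.3]{KMT}):
\begin{gather}
\x(k)=\x(0)\R_0(k)+\sum_{n=1}^{k-1}\x(n)\R(k-n),\label{xR}\\
\R_0(k)=\sum_{l\ge0}\B(k+l)\LL(l)\U,\qquad \R(k)=\sum_{l\ge0}\A(k+l)\LL(l)\U,\label{RA}\\
\bm\Phi(-k)=\A(-k)+\sum_{l\ge1}\R(l)\bm\Phi(-k-l),\label{Phi}\\
\I-\A=(\I-\R)\U^{-1}(\I-\G).\label{RG}
\end{gather}
Summing \eqref{xR} over $k\ge2$ gives $\ol\x(0)\R\le\ol\x(0)-\x(1)<\ol\x(0)$, so the spectral radius of $\R$ is below one. Hence $\Q:=\U(\I-\R)^{-1}\ge\I$ is finite and invertible, and
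\begin{equation}\label{GQ}
\I-\G=\Q(\I-\A).
\end{equation}

For $n\in\bbN$ we have $\B(-n)\e=\e-\sum_{l>-n}\A(l)\e$. The stationary flows in the two directions between $\{0,\dots,k\}$ and its complement are equal, so
\begin{equation}\label{flow}
\x(0)\ol\B(k)\e+\sum_{n=1}^k\x(n)\ol\A(k-n)\e=\sum_{n\ge1}\x(k+n)\B(-n)\e,\qquad k\in\bbZ_+ .
\end{equation}
Also, $\bpi\B(-n)\e$ is nonincreasing in $n$, and it is positive at $n=1$ by irreducibility. Therefore $w$ is positive and nondecreasing, with $w(n+1)/w(n)\le1+1/n$.

\subsection{Growth of the renewal matrix}

Define
\[
\W(n)=\sum_{l=0}^{n-1}\LL(l)\Q,\qquad v(n)=\bpi\W(n)\e,\qquad n\in\bbN,
\]
and $\W(n)=\OO$ for $n\le0$. By \eqref{RA}, for $k\in\bbZ_+$,
\begin{equation}\label{RW}
\begin{split}
\ol{\R_0}(k)(\I-\R)^{-1}&=\sum_{n\ge1}\B(k+n)\W(n),\\
\ol\R(k)(\I-\R)^{-1}&=\sum_{n\ge1}\A(k+n)\W(n).
\end{split}
\end{equation}

\begin{lem}\label{lemW}
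We always have $\W(n)\e\asymp w(n)\e$ and $\LL(n)=o(w(n))$. Moreover:
\begin{enumerate}
\item[(i)] If $\A$ is strictly substochastic, then $\W(n)\to(\I-\A)^{-1}>\OO$, and $w(n)$ has a finite positive limit.
\item[(ii)] If $\A$ is stochastic, then $\W(n)\sim v(n)\e\bpi$.
\item[(iii)] If $\A$ is stochastic and $m(\infty)<\infty$, then $\sum_k|k|\A(k)<\infty$ and $v(n)\sim n/(-\sigma)$.
\item[(iv)] If $\A$ is stochastic and $m(\infty)=\infty$, then all limit points of $v(n)/w(n)$ lie in $[1,2]$. If in addition $m$ is regularly varying with index $1-\alpha\in[0,1]$, then
\[
v(n)\sim\frac{w(n)}{\Gamma(1+\alpha)\Gamma(2-\alpha)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{pfW}.
\end{proof}

\section{Subexponential Tail Asymptotics}\label{s3}

This section first proves a criterion valid for every chain satisfying Assumption~\ref{as}. It is then made explicit for stochastic and for strictly substochastic $\A$.

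\subsection{A general criterion}

A \emph{tail} is a nonincreasing sequence on $\bbZ_+$ that tends to zero. For tails $f_1$ and $f_2$ put
\[
\nabla f_1(l)=f_1(l-1)-f_1(l),\qquad
D(f_1,f_2)(k)=\sum_{l=1}^k\nabla f_1(l)[f_2(k-l)-f_2(k)].
\]
The second part of \eqref{C} then reads $D(g_A,g)=o(g)$. Let
\[
\bm c(k)=\x(0)\B(k)+\ol\x(0)\A(k),\quad c(k)=\bm c(k)\e,\quad
s(k)=\ol\x(k)\e,\quad r(k)=\|\ol\R(k)\|.
\]
Since $\x(0)$ and $\ol\x(0)$ are positive, $c(k)\asymp\|\A(k)\|+\|\B(k)\|$. The \emph{single-big-jump approximation} of $\ol\x(k)$ is
\begin{equation}\label{y}
\y(k)=[\x(0)\ol{\R_0}(k)+\ol\x(0)\ol\R(k)](\I-\R)^{-1}
=\sum_{n\ge1}\bm c(k+n)\W(n).
\end{equation}

\begin{lem}\label{lemy}
The sequences $g_A$ and $g_B$ are finite tails, $r\asymp g_A$, and $\y\e\asymp g$. If $g$ is positive, then $g\in\calL$ if and only if $c=o(g)$. In that case $\R(k)$ and $\R_0(k)$ are $o(g(k))$, every entry of $\y$ is $\asymp g$, and
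\begin{equation}\label{yas}
\y(k)\sim
\begin{cases}
\bpi\sum_{n\ge1}v(n)c(k+n),&\A\text{ stochastic},\\[1mm]
\ol{\bm c}(k)(\I-\A)^{-1},&\A\text{ strictly substochastic}.
\end{cases}
\end{equation}
Here $v$ may be replaced by any asymptotically equivalent sequence.
\end{lem}

\begin{proof}
The first sentence follows from \eqref{RW} and $\W(n)\e\asymp w(n)\e$. The second is Proposition~\ref{pw}. That proposition also shows that, when $g\in\calL$, any weight of order $o(w(n))$ summed against $c(k+n)$ contributes $o(g(k))$. Apply this to $\LL(n)$ in \eqref{RA}, and to the difference between $\W(n)$ and its asymptotic form in \eqref{y}.
\end{proof}

Summing \eqref{xR} over the levels above $k$ gives
\begin{equation}\label{ren}
\ol\x(k)=\y(k)(\I-\R)+\sum_{l=1}^k\ol\x(k-l)\R(l).
\end{equation}
Since $\ol\x(k)\ol\R(k)=o(s(k))$, this can be written as
\begin{equation}\label{exc}
\begin{split}
\ol\x(k)&=\y(k)+\bm d(k)(\I-\R)^{-1}+o(s(k)),\\
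\bm d(k)&:=\sum_{l=1}^k[\ol\x(k-l)-\ol\x(k)]\R(l)\ge\bm0 .
\end{split}
\end{equation}
In particular $g=O(s)$, and $s\sim\y\e$ if and only if $\bm d\e=o(s)$. Also, \eqref{xR} and \eqref{RA} give $\x(k)\ge\x(0)\B(k)$ and $\x(k+1)\ge\x(1)\R(k)\ge\x(1)\A(k)$. Hence
\begin{equation}\label{sL}
s\in\calL\quad\Longrightarrow\quad c=o(s)\ \text{ and }\ \nabla r=o(s).
\end{equation}

\begin{lem}\label{lemlow}
If $g$ is heavy-tailed, then $\liminf_{k\to\infty}s(k)/(\y(k)\e)=1$.
\end{lem}

\begin{lem}\label{lemL}
Suppose that $g$ is heavy-tailed and $\A(l)\ne\OO$ for some $l\in\bbN$. If $s\sim\y\e$, then $g\in\calL$.
\end{lem}

These lemmas are proved in Appendices~\ref{pflow} and \ref{pfL}. We can now state the main theorem.

\begin{thm}\label{main}
Suppose that $g\in\calL$, or that $g$ is heavy-tailed and $\A(l)\ne\OO$ for some $l\in\bbN$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\ol\x(k)\e/(\y(k)\e)$ has a limit in $[0,\infty]$;
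\item[(b)] $\ol\x(k)\sim\y(k)$;
\item[(c)] condition \eqref{C} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a).

\emph{(a) implies (c).} By Lemma~\ref{lemlow}, $s\sim\y\e$. Hence $s\asymp g$ and $\bm d\e=o(g)$. We have $g\in\calL$ by hypothesis or by Lemma~\ref{lemL}. Put $r_i(k)=[\ol\R(k)\e]_i$. Then $\bm d\e=\sum_iD(r_i,\ol x_i)$, so $D(r_i,\ol x_i)=o(g)$ for each $i$. By \eqref{exc} and Lemma~\ref{lemy}, $\ol x_i\asymp g$, $r_i=O(g)$ and $\nabla r_i=o(g)$. Proposition~\ref{pD} therefore gives $D(r_i,g)=o(g)$, and summing over $i$ gives $D(r,g)=o(g)$. Finally $g_A\asymp r$ and $\nabla g_A\le\nabla g=o(g)$. A second use of Proposition~\ref{pD} yields $D(g_A,g)=o(g)$.

\emph{(c) implies (b).} By Lemma~\ref{lemy}, $r\asymp g_A$, $\y\e\asymp g$, and both $\nabla r$ and $\nabla(\y\e)$ are $o(g)$. Proposition~\ref{pD} gives $D(r,g)=o(g)$ and $D(r,\y\e)=o(g)$. By \eqref{ren}, the bounded sequence $\z=\ol\x-\y$ satisfies
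\[
\z(k)-\sum_{n=0}^{k-1}\z(n)\R(k-n)=\sum_{l=1}^k[\y(k-l)-\y(k)]\R(l)-\y(k)\ol\R(k).
\]
The entries of $\y$ are nonincreasing. So the right side has norm at most $D(r,\y\e)(k)+r(k)\y(k)\e=o(g(k))$. As $\R(k)=o(g(k))$, it follows that for every fixed $N$,
\[
\z(k)-\sum_{n>N}\z(n)\R(k-n)=o(g(k)).
\]
Moreover,
\[
\sum_{n>N,\ k-n>N}g(n)\|\R(k-n)\|\le D(r,g)(k)+r(N)g(k),
\]
and $r(N)\to0$. Thus Proposition~\ref{pz} applies with $\K(\cdot)=\R(\cdot)$ and $q=g$, and gives $\z=o(g)$. Since every entry of $\y$ is $\asymp g$, (b) follows.
\end{proof}

\begin{rem}
If $\A(l)=\OO$ for all $l\in\bbN$, then $\R=\OO$ and $\ol\x=\y$ identically. So the theorem leaves no heavy-tailed case open.
\end{rem}

\begin{thm}\label{thS}
We have $s\in\calS$ if and only if $g\in\calS$, and in that case \eqref{C} holds. If $g_B=O(g_A)$, then \eqref{C} is equivalent to $g\in\calS$.
\end{thm}

\begin{proof}
We use the characterization \eqref{SD} of $\calS$. Let $g\in\calS$. Then $D(g_A,g)\le D(g,g)=o(g)$, so \eqref{C} holds. By Theorem~\ref{main}, $s=\y\e+o(g)$. Hence $s\asymp g$ and $\nabla s=o(g)$. Proposition~\ref{pD} gives $D(s,s)=o(s)$, that is, $s\in\calS$.

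Conversely, let $s\in\calS$. We have $r=O(s)$, and $\nabla r=o(s)$ by \eqref{sL}. Proposition~\ref{pD} gives $\bm d\e\le D(r,s)=o(s)$. Hence $s\sim\y\e\asymp g$. Now \eqref{sL} and Lemma~\ref{lemy} show that $g\in\calL$, and Proposition~\ref{pD} gives $D(g,g)=o(g)$.

Finally, suppose that \eqref{C} holds and $g=O(g_A)$. Then Proposition~\ref{pD} turns $D(g_A,g)=o(g)$ into $D(g,g)=o(g)$.
\end{proof}

\subsection{Case of stochastic $\A$}

Suppose first that $m(\infty)<\infty$. By Lemma~\ref{lemW}(iii), this is the finite-drift setting of \cite{KMT,Ma16}. Put $m_-=m(\infty)$ and $m_+=\sum_{l\ge0}\bpi\ol\A(l)\e$, so that $\sigma=m_+-m_-$. Let
\[
h(k)=\x(0)\ool\B(k)\e+\ol\x(0)\ool\A(k)\e=\sum_{n\ge1}(n-1)c(k+n).
\]
In the next theorem not even heavy tails are assumed.

\begin{thm}\label{thfin}
Let $\A$ be stochastic, $m(\infty)<\infty$, and $h(k)>0$ for all $k$. Then
\begin{equation}\label{ffin}
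\ol\x(k)\sim\frac{\x(0)\ool\B(k)\e+\ol\x(0)\ool\A(k)\e}{-\sigma}\,\bpi
\end{equation}
holds if and only if
\begin{equation}\label{Cfin}
h\in\calL\quad\text{and}\quad\sum_{l=0}^k\bpi\ol\A(l)\e\,[h(k-l)-h(k)]=o(h(k)).
\end{equation}
\end{thm}

\begin{proof}
We first show that \eqref{ffin} implies $h\in\calL$. Summing \eqref{flow} over $k+1,k+2,\dots$ gives
\[
h(k)+\sum_{l=0}^k\ol\x(k-l)\ol\A(l)\e=\sum_{n\ge1}\ol\x(k+n)\B(-n)\e .
\]
Use \eqref{ffin} and the monotonicity of $\ol\x$. The left side is at least
\[
(1-o(1))\Big(1+\frac{m_+}{-\sigma}\Big)h(k)=(1-o(1))\frac{m_-}{-\sigma}h(k),
\]
and the right side is at most $(1+o(1))h(k+1)m_-/(-\sigma)$. Thus $h\in\calL$.

We may therefore assume $h\in\calL$. Since $w(n)\asymp n$, we have $g(k)\asymp h(k-1)$, and Proposition~\ref{pw} gives $g\in\calL$. By \eqref{yas} and Lemma~\ref{lemW}(iii), $\y\sim h\bpi/(-\sigma)$. Hence \eqref{ffin} is equivalent to \eqref{C} by Theorem~\ref{main}.

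Let $f(k)=\sum_{l\ge k}\bpi\ol\A(l)\e$. Then $f\asymp g_A$, $h\asymp g$ and $\nabla f=o(h)$. By Proposition~\ref{pD}, \eqref{C} is equivalent to $D(f,h)=o(h)$. Finally, $D(f,h)(k+1)$ differs from the sum in \eqref{Cfin} by at most $m_+\nabla h(k+1)=o(h(k))$.
\end{proof}

Now let $m(\infty)=\infty$. Here the upward jumps may also have infinite mean.

\begin{thm}\label{thinf}
Let $\A$ be stochastic, $m(\infty)=\infty$ and $g\in\calL$. Then
\[
\ol\x(k)\sim\bpi\sum_{n\ge1}v(n)c(k+n)
\]
if and only if \eqref{C} holds. If $m$ is regularly varying with index $1-\alpha\in[0,1]$, this formula is the same as
\begin{equation}\label{frv}
\ol\x(k)\sim\frac{\bpi}{\Gamma(1+\alpha)\Gamma(2-\alpha)}
\sum_{n\ge1}\frac{n}{m(n)}\,[\x(0)\B(k+n)\e+\ol\x(0)\A(k+n)\e].
\end{equation}
\end{thm}

\begin{proof}
Combine Theorem~\ref{main}, \eqref{yas} and Lemma~\ref{lemW}(iv).
\end{proof}

\subsection{Case of strictly substochastic $\A$}

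\begin{thm}\label{thsub}
Let $\A$ be strictly substochastic and $\ol c\in\calL$. Then
\[
\ol\x(k)\sim[\x(0)\ol\B(k)+\ol\x(0)\ol\A(k)](\I-\A)^{-1}
\]
if and only if $\sum_{l=1}^k\|\A(l)\|\,[\ol c(k-l)-\ol c(k)]=o(\ol c(k))$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemW}(i), $g\asymp\ol c$ and $g_A\asymp\|\ol\A\|$. So $c=o(g)$, which gives $g\in\calL$. By Proposition~\ref{pD}, the stated condition is equivalent to \eqref{C}. Now apply Theorem~\ref{main} and \eqref{yas}.
\end{proof}

\section{Locally Subexponential Asymptotics}\label{s4}

We turn from $\ol\x(k)$ to $\x(k)$.

\subsection{Case of stochastic $\A$}

Let $\A$ be stochastic with $m(\infty)<\infty$. Its period $\tau$ is the largest positive integer for which some map $p:\bbM\to\{0,\dots,\tau-1\}$ satisfies
\[
[\A(k)]_{i,j}>0\ \Longrightarrow\ k\equiv p(j)-p(i)\pmod\tau .
\]
For a sequence $\bm u$, write $\wt{\bm u}(k)=\sum_{t=0}^{\tau-1}\bm u(k+t)$.

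\begin{lem}\label{lemB}
$\W(n+\tau)-\W(n)\to\tau\e\bpi/(-\sigma)$ as $n\to\infty$.
\end{lem}

\begin{proof}
By \cite[Lemma~3.1.2]{KMT}, a form of the lattice Markov renewal theorem, $\LL(n\tau+l)$ converges as $n\to\infty$ for each $l$. So $\W(n+\tau)-\W(n)=\wt\LL(n)\Q$ converges. The limit is determined by $\W(n)/n\to\e\bpi/(-\sigma)$.
\end{proof}

Away from level zero, the residue of $k-p(j)$ modulo $\tau$ is conserved. Let $\bm E_\nu(k)$ be the diagonal matrix whose $j$th diagonal entry is $1$ if $k-p(j)\equiv\nu\pmod\tau$ and $0$ otherwise. Define
\[
q_\nu(k)=\sum_{l>k}\x(0)\B(l)\bm E_\nu(l)\e+\sum_{n\ge1}\x(n)\bm E_\nu(n)\ol\A(k)\e .
\]
Then $q:=\sum_{\nu=0}^{\tau-1}q_\nu=\x(0)\ol\B\e+\ol\x(0)\ol\A\e=\ol c$.

\begin{thm}\label{thloc}
Let $\A$ be stochastic, $m(\infty)<\infty$, and $q(k)>0$ for all $k$. If $\tau\ge2$, assume also that $q\in\calL$. Then
\begin{equation}\label{floc}
x_j(k)=\frac{\tau\pi_j}{-\sigma}\,q_{k-p(j)}(k)+o(q(k)),\qquad j\in\bbM,
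\end{equation}
holds if and only if
\begin{equation}\label{Cloc}
q\in\calL\quad\text{and}\quad
\lim_{N\to\infty}\limsup_{k\to\infty}\frac1{q(k)}\sum_{l=N}^{k-N}\bpi\ol\A(l)\e\;q(k-l)=0 .
\end{equation}
For $\tau=1$, formula \eqref{floc} reads $\x(k)\sim q(k)\bpi/(-\sigma)$.
\end{thm}

\begin{proof}
See Appendix~\ref{pfloc}.
\end{proof}

\subsection{Case of strictly substochastic $\A$}

\begin{thm}\label{thlocsub}
Let $\A$ be strictly substochastic. Suppose that $c(k)$ is eventually positive, and that $\A(k+1)-\A(k)$ and $\B(k+1)-\B(k)$ are $o(c(k))$. Then $\x(k)\sim\bm c(k)(\I-\A)^{-1}$ if and only if
\begin{equation}\label{Clocsub}
\lim_{N\to\infty}\limsup_{k\to\infty}\frac1{c(k)}\sum_{n>N,\ |k-n|>N}c(n)\|\A(k-n)\|=0 .
\end{equation}
\end{thm}

\begin{proof}
The hypotheses give $c(k+1)\sim c(k)$. Every entry of $\bm c(k)(\I-\A)^{-1}$ is $\asymp c(k)$, and
\[
\x(k)=\x(0)\B(k)+\sum_{n\ge1}\x(n)\A(k-n),\qquad k\in\bbN.
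\]
Sufficiency is therefore Proposition~\ref{pu} with $\K(\cdot)=\A(\cdot)$, $q=c$ and $\tau=1$.

Conversely, suppose the formula holds. Then $\x(k+1)-\x(k)=o(c(k))$ and $\x(k)(\I-\A)=\bm c(k)+o(c(k))$. Separating the terms with $n\le N$ or $|k-n|\le N$ in the last display, we get
\[
\sum_{n>N,\ |k-n|>N}\x(n)\A(k-n)=\ol\x(N)\A(k)+\x(k)\sum_{|l|>N}\A(l)+o(c(k)).
\]
Since each entry of $\x(n)$ is $\asymp c(n)$, this implies \eqref{Clocsub}.
\end{proof}

\section{Discussion on Assumptions}\label{s5}

Table~\ref{tab} sets the earlier hypotheses beside the exact conditions.

\begin{table}[ht]
\centering\small
\caption{Earlier sufficient conditions and the present criteria}\label{tab}
\medskip
\begin{tabular}{|l|l|l|}\hline
Setting&Sufficient condition in&Necessary and sufficient\\\hline\hline
Tail, finite drift&\cite[Theorem 3.1.1]{KMT}, \cite{Ma16}&Theorem~\ref{thfin}\\\hline
Tail, drift $-\infty$&\cite{DFK04} (ordinary random walk)&Theorem~\ref{thinf}\\\hline
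Tail, substochastic&\cite[Section 3.2]{KMT}&Theorem~\ref{thsub}\\\hline
Local, finite drift&\cite[Section 4.1]{KMT}&Theorem~\ref{thloc}\\\hline
Local, substochastic&\cite[Section 4.2]{KMT}&Theorem~\ref{thlocsub}\\\hline
\end{tabular}
\end{table}

Consider the tail results first. Under \eqref{mas}, $h(k)$ is asymptotic to a positive multiple of $\PP(Y>k)$. So $h\in\calS$, which implies \eqref{Cfin}, and \eqref{ffin} becomes \eqref{old}. In the same way the hypotheses of \cite[Section~3.2]{KMT} give $\ol c\in\calS$, and Theorem~\ref{thsub} applies. Theorem~\ref{thinf} extends the asymptotic formulas of \cite{DFK04}, for lattice increments, to modulated chains with an arbitrary boundary. Even for $M=1$ it removes the assumption that the increments are long-tailed, and it adds a converse.

Next consider the local results. Since $\bpi\ol\A\e=O(q)$, condition \eqref{Cloc} holds whenever $q\in\calS^*$. It is equivalent to $q\in\calS^*$ if $\|\ol\B\|=O(\|\ol\A\|)$. The theorems in \cite[Section~4.1]{KMT} assume that individual blocks are asymptotically proportional to $\PP(Y=k)$ with $Y\in\calS^*$, together with local long-tailedness or monotonicity. These assumptions imply $q\in\calS^*$, and Theorem~\ref{thloc} needs nothing more. Furthermore, when $\tau\ge2$ they force $\ol\A(k)=o(\PP(Y>k))$, because $[\A(k)]_{i,j}$ vanishes outside one residue class of $k$. So periodic chains whose heavy tail comes from the blocks $\A(k)$ were not covered.

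Finally, the hypotheses of \cite[Section~4.2]{KMT} imply \eqref{Clocsub}. Local subexponentiality controls the terms with $n<k-N$. Eventual monotonicity of $\PP(Y=k)$, or an exponential moment of the downward jumps, controls those with $n>k+N$.

Appendix~\ref{appC} gives chains that satisfy our conditions but not the earlier ones.

\appendix

\section{Subexponential Sequences}\label{appA}

A tail $f$ is \emph{heavy} if $\sum_ke^{\theta k}f(k)=\infty$ for every $\theta>0$. A positive tail belongs to $\calL$ if $f(k+1)\sim f(k)$. It belongs to $\calS$ if $\PP(Y_1+Y_2>k)\sim2\PP(Y_1>k)$ for independent $Y_1,Y_2$ with $\PP(Y_i>k)=f(k)/f(0)$. A random variable belongs to one of these classes if its tail does. It is standard that $\calS\subset\calL$ and that tails in $\calL$ are heavy \cite{FKZ}.

Note that
\[
D(f_1,f_2)(k)=\sum_{l,j\le k,\ l+j>k}\nabla f_1(l)\nabla f_2(j).
\]
Splitting the event $\{Y_1+Y_2>k\}$ according to whether $\max(Y_1,Y_2)>k$ therefore gives
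\begin{equation}\label{SD}
f\in\calS\iff D(f,f)=o(f).
\end{equation}
A positive summable tail belongs to $\calS^*$ if $\sum_{l=0}^kf(l)f(k-l)\sim2f(k)\sum_lf(l)$. Equivalently, $f\in\calL$ and $\lim_N\limsup_k\sum_{l=N}^{k-N}f(l)f(k-l)/f(k)=0$; see \cite{FKZ}.

The next propositions are elementary. Scalar arguments of the same type appear in \cite{AFK,FKZ}.

\begin{prop}\label{pw}
Let $a(k)\ge0$, and let $w$ be any positive nondecreasing sequence with $w(n+1)\sim w(n)$. Suppose $f(k)=\sum_{n\ge1}w(n)a(k+n)$ is finite for $k\in\bbZ_+$. Then $f$ is a tail. If $f$ is positive, then $f\in\calL$ if and only if $a=o(f)$. In that case $\sum_{n\ge1}\eps(n)a(k+n)=o(f(k))$ whenever $\eps(n)=o(w(n))$.
\end{prop}

\begin{proof}
We have $f(k)\le\sum_{j>k}w(j)a(j)\to0$ and
\[
\nabla f(k)=w(1)a(k)+\sum_{n\ge1}[w(n+1)-w(n)]a(k+n).
\]
So $f$ is a tail, and $f\in\calL$ implies $a=o(f)$. Suppose $a=o(f)$. Then $a(k+n)=o(f(k))$ for each fixed $n$, while
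\[
\sum_{n>N}|\eps(n)|a(k+n)\le f(k)\sup_{n>N}|\eps(n)|/w(n).
\]
This proves the last claim. Taking $\eps(n)=w(n+1)-w(n)$ gives $\nabla f=o(f)$.
\end{proof}

\begin{prop}\label{pD}
Let $f\in\calL$. For $i=1,2$, let $f_i$ and $f_i'$ be tails with $f_i=O(f_i')$, $f_i'=O(f)$ and $\nabla f_i=o(f)$. If $D(f_1',f_2')=o(f)$, then $D(f_1,f_2)=o(f)$.
\end{prop}

\begin{proof}
Put
\[
J_N(f_1,f_2)(k)=\sum_{l,j>N,\ l+j>k}\nabla f_1(l)\nabla f_2(j)=\sum_{l>N}\nabla f_1(l)f_2(\max(N,k-l)).
\]
The first expression is symmetric in $f_1,f_2$, and the second is monotone in $f_2$. Hence $J_N(f_1,f_2)\le CJ_N(f_1',f_2')$ for all large $N$, with $C$ independent of $N$. For $k\ge N$,
\begin{align*}
D(f_1,f_2)(k)&\le J_N(f_1,f_2)(k)+f_1(0)[f_2(k-N)-f_2(k)]\\
&\qquad+f_2(0)[f_1(k-N)-f_1(k)],\\
J_N(f_1',f_2')(k)&\le D(f_1',f_2')(k)+f_1'(N)f_2'(k)+f_1'(k)f_2'(N).
\end{align*}
Thus $\limsup_kD(f_1,f_2)(k)/f(k)=O(f_1'(N)+f_2'(N))$. Let $N\to\infty$.
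\end{proof}

In the remaining two propositions, $\K(l)$, $l\in\bbZ$, are nonnegative square matrices whose sum $\K$ has spectral radius below one. The sequence $q\ge0$ is eventually positive, satisfies $q(k+1)\sim q(k)$, and
\begin{equation}\label{mid}
\lim_{N\to\infty}\limsup_{k\to\infty}\frac1{q(k)}\sum_{n>N,\ |k-n|>N}q(n)\|\K(k-n)\|=0 .
\end{equation}
For a bounded sequence $\z$ of row vectors, write
\[
\mathcal R_N\z(k)=\z(k)-\sum_{n>N}\z(n)\K(k-n).
\]

\begin{prop}\label{pz}
Let $\z$ be bounded and $\delta_N=\limsup_k\|\mathcal R_N\z(k)\|/q(k)$. If $\delta_N\to0$, then $\z=o(q)$.
\end{prop}

\begin{proof}
Let $\bm\eta=\e^{\rm t}(\I-\K)^{-1}\ge\e^{\rm t}$. Since $\bm\eta\K=\bm\eta-\e^{\rm t}$, there is $\theta<1$ with $\bm\eta\K<\theta\bm\eta$. Put $\delta_N'=\delta_N+1/N$. By \eqref{mid} and $q(k+1)\sim q(k)$, for each large $N$ there is $k_N>N$ such that, for $k>k_N$,
\begin{equation}\label{contr}
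\begin{split}
\sum_{n>N}q(n)\bm\eta\K(k-n)&\le\theta q(k)\bm\eta,\\
|\z(k)|&\le\sum_{n>N}|\z(n)|\K(k-n)+\delta_N'q(k)\bm\eta .
\end{split}
\end{equation}
Fix such an $N$, with $q(n)>0$ for $n>N$. Choose $C\ge\delta_N'/(1-\theta)$ so that $|\z(k)|\le Cq(k)\bm\eta$ for $N<k\le k_N$. Let $\beta$ be the least nonnegative number such that
\[
|\z(k)|\le(Cq(k)+\beta)\bm\eta\quad\text{for all }k>N.
\]
It is finite because $\z$ is bounded. By \eqref{contr}, the same bound holds with $\theta\beta$ in place of $\beta$. Hence $\beta=0$.

So $\lambda=\limsup_k\max_j|z_j(k)|/(\eta_jq(k))$ is finite. Given $\eps>0$ and any large $N$, we have $|\z(n)|\le(\lambda+\eps)q(n)\bm\eta$ for $n>N$. Then \eqref{contr} gives $\lambda\le\theta(\lambda+\eps)+\delta_N'$. Letting $N\to\infty$ and $\eps\downarrow0$ shows that $\lambda=0$.
\end{proof}

\begin{prop}\label{pu}
Fix $\tau\in\bbN$, and let a tilde denote the sum of $\tau$ consecutive terms, as in Section~\ref{s4}. Let $\bm u$ and $\bm f$ be nonnegative summable sequences of row vectors with
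\[
\bm u(k)=\bm f(k)+\sum_{n\ge1}\bm u(n)\K(k-n),\qquad k\in\bbN.
\]
Suppose that, as $k\to+\infty$, both $\wt{\bm f}(k)$ and $\wt\K(k)$ are $O(q(k))$ and have increments $o(q(k))$. Then
\[
\wt{\bm u}(k)=[\wt{\bm f}(k)+\ol{\bm u}(0)\wt\K(k)](\I-\K)^{-1}+o(q(k)).
\]
\end{prop}

\begin{proof}
Put $\bm\phi=\wt{\bm f}+\ol{\bm u}(0)\wt\K$ and $\bm Y=\bm\phi(\I-\K)^{-1}$. The equation for $\bm u$ gives
\[
\mathcal R_N\wt{\bm u}(k)=\wt{\bm f}(k)+\sum_{j=1}^N\bm u(j)\wt\K(k-j)
+\sum_{t=0}^{\tau-1}\sum_{j=N+1}^{N+t}\bm u(j)\K(k+t-j).
\]
Hence $\limsup_k\|\mathcal R_N\wt{\bm u}(k)-\bm\phi(k)\|/q(k)=O(\|\ol{\bm u}(N)\|)$. Since $\bm Y$ has increments $o(q)$,
\[
\mathcal R_N\bm Y(k)=\bm\phi(k)+\bm Y(k)\sum_{|l|>N}\K(l)-\sum_{n>N,\ |k-n|>N}\bm Y(n)\K(k-n)+o(q(k)).
\]
By $\bm Y=O(q)$ and \eqref{mid}, $\limsup_k\|\mathcal R_N\bm Y(k)-\bm\phi(k)\|/q(k)\to0$ as $N\to\infty$. Now apply Proposition~\ref{pz} to $\wt{\bm u}-\bm Y$.
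\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lemW}}\label{pfW}

Put $\V(n)=\sum_{l<n}\LL(l)$. This sequence increases to $\sum_{j\ge0}\G^j$.

Let $\A$ be strictly substochastic. The matrix $\G$ is substochastic, and $\I-\G$ is invertible by \eqref{GQ}. So $\W(n)\to(\I-\G)^{-1}\Q=(\I-\A)^{-1}$ and $\LL(n)\to\OO$. Also $m(n)/n\to1-\bpi\A\e>0$. This proves every claim in this case.

From now on $\A$ is stochastic. Then $w(n)\to\infty$, and $\LL(n)=o(w(n))$ because the entries of $\LL(n)$ are probabilities. By \eqref{GQ}, the right and left null spaces of $\I-\G$ are spanned by $\e$ and by $\bm\psi=\bpi\Q^{-1}=\bpi(\I-\R)\U^{-1}$, respectively. In particular $\G$ is stochastic, so $v(n)\to\infty$.

\emph{Step 1: the direction of $\W(n)$.} Since $v(n)\ge\bpi\V(n)\e$, the matrices $\V(n)/v(n)$ are bounded. Let $\V^*$ be their limit along a subsequence. As $\LL$ is bounded, $\V(n-l)/v(n)\to\V^*$ along that subsequence for each fixed $l$. Now
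\[
\V(n)=\I+\sum_{l=1}^{n-1}\G(l)\V(n-l)=\I+\sum_{l=1}^{n-1}\V(n-l)\G(l),
\]
and $\V(n-l)\le\V(n)$. Dominated convergence gives $\V^*=\G\V^*=\V^*\G$, so $\V^*$ is a multiple of $\e\bm\psi$. The multiple is one because $\bpi\V^*\Q\e=1$. Thus
\begin{equation}\label{Vdir}
\V(n)/v(n)\to\e\bm\psi .
\end{equation}
This proves (ii). It also shows that $\bm\psi\ge\bm0$, and hence $\bm\psi\e>0$.

\emph{Step 2: truncated means of $\G$.} Put
\[
\bm\gamma(k)=\sum_{j\ge k}\G(j)\e,\qquad \bm t(n)=\sum_{k=1}^n\bm\gamma(k),\qquad \mu(n)=\bm\psi\bm t(n).
\]
Then $\mu$ is nondecreasing and $\mu(1)=\bm\psi\e>0$. The vectors $\bm\phi(k)=\U^{-1}\bm\gamma(k)=\sum_{j\ge k}\bm\Phi(-j)\e$ are nonnegative and nonincreasing. By \eqref{Phi},
\[
\bm\phi(k)=\B(-k)\e+\sum_{l\ge1}\R(l)\bm\phi(k+l).
\]
With $\bm\Sigma(n)=\sum_{k=1}^n\bm\phi(k)=\U^{-1}\bm t(n)$, this gives
\begin{equation}\label{Sig}
(\I-\R)\bm\Sigma(n)=\sum_{k=1}^n\B(-k)\e-\sum_{l\ge1}\R(l)[\bm\Sigma(n)+\bm\Sigma(l)-\bm\Sigma(n+l)].
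\end{equation}
The bracket lies between $\bm0$ and $\bm\Sigma(\min(n,l))$. It follows that $\bm\Sigma(n)$ and $\bm t(n)$ are $O(m(n))$.

If $m(\infty)=\infty$, multiply \eqref{Sig} on the left by $\bpi/m(n)$. Dominated convergence then gives $\mu(n)\sim m(n)$. If $m(\infty)<\infty$, then $\mu(\infty)\in(0,\infty)$. In both cases $\mu\asymp m$ and $\bm t=O(\mu)$.

\emph{Step 3: the size of $v$.} Consider the Markov renewal process with kernel $\G(\cdot)$. Decomposing on its last point in $\{0,\dots,n-1\}$ gives $\sum_{l<n}\LL(l)\bm\gamma(n-l)=\e$. Summing over $n$, we get
\begin{equation}\label{Lt}
\sum_{l=0}^{n-1}\LL(l)\bm t(n-l)=n\e .
\end{equation}
Using this at $n$ and at $2n$ gives $n\e\le\V(n)\bm t(n)\le2n\e$. By \eqref{Vdir} and $\bm t=O(\mu)$, we have $\V(n)\bm t(n)\sim v(n)\mu(n)\e$. So all limit points of $v(n)\mu(n)/n$ lie in $[1,2]$. This proves the first part of (iv). It also gives $v\asymp w$, and hence $\W(n)\e\asymp w(n)\e$.

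\emph{Step 4: regular variation.} In this step a hat denotes the generating function $\sum_{n\ge1}\zeta^n(\cdot)(n)$. By \eqref{Lt}, $\wh\V(\zeta)\wh{\bm t}(\zeta)=\zeta^2(1-\zeta)^{-3}\e$. By \eqref{Vdir}, $\wh\V(\zeta)/\wh v(\zeta)\to\e\bm\psi$ as $\zeta\uparrow1$. Since $\wh{\bm t}=O(\wh\mu)$, we obtain
\[
\wh v(\zeta)\wh\mu(\zeta)\sim(1-\zeta)^{-3}.
\]
Karamata's theorem \cite[Section~XIII.5, Theorem~5]{Fe} states the following for a nonnegative monotone sequence $a$, a slowly varying $\ell$ and $\rho>0$: $a(n)\sim n^{\rho-1}\ell(n)/\Gamma(\rho)$ if and only if $\wh a(\zeta)\sim(1-\zeta)^{-\rho}\ell(1/(1-\zeta))$. Let $\mu$ be regularly varying with index $1-\alpha$. Applying the theorem to $\mu$ with $\rho=2-\alpha$, and then to $v$ with $\rho=1+\alpha$, gives
\[
v(n)\sim\frac{n}{\Gamma(1+\alpha)\Gamma(2-\alpha)\mu(n)} .
\]
This completes (iv).

If $m(\infty)<\infty$, the same formula with $\alpha=1$ gives $v(n)\sim n/\mu(\infty)$. Then \eqref{RW} at $k=0$ shows that $\sum_{n\ge1}n\A(n)<\infty$, so $\sum_k|k|\A(k)<\infty$. Under this moment condition, \cite[Lemma~3.1.1]{KMT} states that $-\sigma=\bpi(\I-\R)\U^{-1}\sum_{k\ge1}k\G(k)\e$. The right side is $\mu(\infty)$, which proves (iii). \qed

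\subsection{Proof of Lemma~\ref{lemlow}}\label{pflow}

By \eqref{exc} the lower limit is at least one. Suppose that $s(k)\ge\lambda\y(k)\e$ for all $k\ge k_0$, where $\lambda>0$. We must show that $\lambda\le1$.

For $\theta>0$ and real $u\ge0$, let $\varphi(k)=\exp(\theta\min(k,u))-1$. This function is bounded and nondecreasing, and
\[
\varphi(n+l)\le\varphi(n)+\varphi(l)+\varphi(n)\varphi(l).
\]
Put $\x_\varphi=\sum_{k\ge1}\varphi(k)\x(k)$, and define $\R_\varphi$ and $\R_{0,\varphi}$ in the same way. Put
\[
y_\varphi=[\x(0)\R_{0,\varphi}+\ol\x(0)\R_\varphi](\I-\R)^{-1}\e=\sum_{k\ge0}[\varphi(k+1)-\varphi(k)]\y(k)\e .
\]
By \eqref{xR},
\[
\x_\varphi\le\x(0)\R_{0,\varphi}+\ol\x(0)\R_\varphi+\x_\varphi\R+\x_\varphi\R_\varphi .
\]
Multiply on the right by $(\I-\R)^{-1}\e$. With $C=1/\min_j\ol x_j(0)$ we have $\R_\varphi(\I-\R)^{-1}\e\le Cy_\varphi\e$. Therefore
\begin{equation}\label{quad}
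\x_\varphi\e\le y_\varphi+Cy_\varphi\,\x_\varphi\e .
\end{equation}

Fix $\eps\in(0,1/C)$. For each $\theta$, the quantity $y_\varphi$ is continuous in $u$ and vanishes at $u=0$. It tends to infinity with $u$, because $\y\e\asymp g$ is heavy. Choose $u$ so that $y_\varphi=\eps$. Then \eqref{quad} gives $\x_\varphi\e\le\eps/(1-C\eps)$. On the other hand,
\[
\x_\varphi\e=\sum_{k\ge0}[\varphi(k+1)-\varphi(k)]s(k)\ge\lambda\,[\eps-(\exp(\theta k_0)-1)\y(0)\e].
\]
Letting $\theta\downarrow0$ gives $\lambda\le1/(1-C\eps)$. Now let $\eps\downarrow0$. \qed

\subsection{Proof of Lemma~\ref{lemL}}\label{pfL}

Since $\R(l)\ge\A(l)$, there are $l\in\bbN$ and $i\in\bbM$ with $[\R(l)\e]_i>0$. For $k\ge l$ we have $\bm d(k)\e\ge x_i(k)[\R(l)\e]_i$. As $\bm d\e=o(s)$, it follows that $x_i(k)=o(s(k))$.

Let $j\in\bbM$. By the irreducibility of $\A$, there are $t_j\in\bbZ$ and $\delta_j>0$ such that, for all large $k$, the chain moves from $(k,j)$ to $(k+t_j,i)$ in a fixed number of steps with probability at least $\delta_j$. Stationarity gives $\delta_jx_j(k)\le x_i(k+t_j)$. With $t=1+\max_j|t_j|$, we obtain $\x(k)\e=o(s(k-t))$. Hence
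\[
s(k)-s(k+t)=o(s(k-t)).
\]
In terms of $\rho_n=s((n-1)t)/s(nt)\ge1$, this gives $1-1/\rho_{n+1}\le\eps_n\rho_n$ for some $\eps_n\downarrow0$.

Since $s$ is heavy, $\rho_n\le2$ for infinitely many $n$. Once $\eps_n\le1/4$, the inequality $\rho_n\le2$ implies $\rho_{n+1}\le1/(1-2\eps_n)\le2$. Therefore $\rho_n\to1$, and $s\in\calL$ by monotonicity. Now \eqref{sL} and $s\asymp g$ give $c=o(g)$, so $g\in\calL$ by Lemma~\ref{lemy}. \qed

\subsection{Proof of Theorem~\ref{thloc}}\label{pfloc}

\emph{Sufficiency.} Assume \eqref{Cloc} and fix $\nu$. The matrices $\LL(l)$, $\U$ and $\R(l)$ are built from paths that avoid level zero, so they respect the residue of $k-p(j)$. Multiplying \eqref{xR} and \eqref{RA} by $\bm E_\nu(k)$, we find that $\bm u(k)=\x(k)\bm E_\nu(k)$ satisfies
\[
\bm u(k)=\bm f(k)+\sum_{n\ge1}\bm u(n)\R(k-n),\qquad
\bm f(k)=\sum_{l\ge0}\x(0)\B(k+l)\bm E_\nu(k+l)\LL(l)\U .
\]
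By \eqref{RA}, Lemma~\ref{lemB}, and Proposition~\ref{pw} with constant weights,
\begin{align*}
\wt\R(k)(\I-\R)^{-1}&=\sum_{j\ge0}\A(k+j)[\W(j+1)-\W(j+1-\tau)]\\
&=\frac{\tau}{-\sigma}\ol\A(k)\e\bpi+o(q(k)).
\end{align*}
In the same way,
\[
\wt{\bm f}(k)(\I-\R)^{-1}=\frac{\tau}{-\sigma}\sum_{l>k}\x(0)\B(l)\bm E_\nu(l)\e\bpi+o(q(k)).
\]
Since $c=o(q)$, both sequences are $O(q)$ with increments $o(q)$. By \eqref{RA}, $\|\R(l)\|\le C\bpi\ol\A(l-1)\e$ for a constant $C$. So \eqref{Cloc} implies \eqref{mid} for $\K(\cdot)=\R(\cdot)$. Proposition~\ref{pu} now gives
\[
\wt{\bm u}(k)=\frac{\tau}{-\sigma}q_\nu(k)\bpi+o(q(k)).
\]
When $\nu\equiv k-p(j)$, the $j$th entry of $\wt{\bm u}(k)$ is $x_j(k)$. There are only $\tau$ residues, so \eqref{floc} follows.

\emph{Necessity.} Assume \eqref{floc}. Then $\wt\x(k)\sim\tau q(k)\bpi/(-\sigma)$. This is immediate for $\tau=1$. For $\tau\ge2$ it follows from $\nabla q_\nu\le\nabla q=o(q)$. Choose $\eps_N\to0$ such that
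\[
\sum_{n=1}^{N-1}\x(n)\ge(1-\eps_N)\ol\x(0),\qquad
\wt\x(n)\ge(1-\eps_N)\frac{\tau q(n)}{-\sigma}\bpi\quad(n\ge N).
\]
Add the identities \eqref{flow} at $k,\dots,k+\tau-1$. The right side is
\[
\sum_{n\ge1}\wt\x(k+n)\B(-n)\e\le(1+o(1))\frac{\tau m_-}{-\sigma}q(k+1).
\]
On the left, the levels below $N$ contribute at least $(1-\eps_N)\tau q(k+\tau-1)$. The other levels contribute at least $\sum_{l=0}^{k-N}\wt\x(k-l)\ol\A(l)\e$. Therefore
\begin{equation}\label{nec}
(1-\eps_N)\Big[-\sigma q(k+\tau-1)+\sum_{l=0}^{k-N}\bpi\ol\A(l)\e\,q(k-l)\Big]\le(1+o(1))m_-q(k+1).
\end{equation}

If $\tau=1$, the bracket is at least $(m_--o(1))q(k)$. So $\liminf_kq(k+1)/q(k)\ge1-\eps_N$ for every large $N$, and $q\in\calL$. Thus $q\in\calL$ in all cases. Dividing \eqref{nec} by $q(k)$ gives
\[
\limsup_{k\to\infty}\frac1{q(k)}\sum_{l=N}^{k-N}\bpi\ol\A(l)\e\,q(k-l)
\le\frac{m_-}{1-\eps_N}+\sigma-\sum_{l=0}^{N-1}\bpi\ol\A(l)\e .
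\]
As $N\to\infty$, the right side tends to $m_-+\sigma-m_+=0$. \qed

\section{Examples}\label{appC}

\subsection{Tails that are not proportional}

Let $M=M_0=1$, with $A$ stochastic and $-\infty<\sigma<0$. For large $k$ take
\[
\ol A(k)=k^{-3},\qquad \ol B(k)=k^{-3}(2+\sin\log\log k).
\]
The ratio $\ool B(k)/\ool A(k)\sim2+\sin\log\log k$ oscillates between $1$ and $3$. So \eqref{mas} fails for every $Y$. However, $h$ and $q$ are regularly varying, so $h\in\calS$ and $q\in\calS^*$. Both \eqref{ffin} and \eqref{floc} hold.

\subsection{The formula without subexponentiality}

By \cite[Section~6]{DFK04}, there is a subexponential $\xi\ge0$ with finite mean whose integrated tail is not subexponential. That integrated tail is long-tailed. Let $M=M_0=1$ and
\[
A(1)=\tfrac14,\qquad A(-1)=B(-1)=\tfrac34,\qquad B(k)=\PP(\lceil\xi\rceil=k)\quad(k\ge0).
\]
Then $h\in\calL\setminus\calS$. The sum in \eqref{Cfin} vanishes, so $\ol x(k)\sim2x(0)\ool B(k)$. Thus the formula holds although the stationary level is not subexponential.

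\subsection{Power tails with drift $-\infty$}

Let $\A$ be stochastic, with any number of phases. Suppose that
\[
\bpi\B(-n)\e\sim\kappa_-n^{-\alpha},\qquad \ol c(k)\sim\kappa_+k^{-\beta},
\]
where $\kappa_\pm>0$, $0<\alpha<1$ and $\beta>\alpha$. Then $w(n)\sim(1-\alpha)n^\alpha/\kappa_-$. Summation by parts gives
\[
\sum_{n\ge1}n^\alpha c(k+n)\sim\kappa_+\frac{\Gamma(1+\alpha)\Gamma(\beta-\alpha)}{\Gamma(\beta)}k^{\alpha-\beta}.
\]
So $g\asymp k^{\alpha-\beta}$ and $c=o(g)$. Comparison with a Pareto tail in Proposition~\ref{pD} shows that $g\in\calS$. By \eqref{frv},
\[
\ol\x(k)\sim\frac{\kappa_+}{\kappa_-}\,\frac{\Gamma(\beta-\alpha)}{\Gamma(1-\alpha)\Gamma(\beta)}\,k^{\alpha-\beta}\,\bpi .
\]
For the reflected random walk this agrees with the power-tail formula in \cite{DFK04}.

\subsection{A periodic chain}

Let $M=M_0=1$, with $A$ stochastic, $-\infty<\sigma<0$ and $\tau=2$, so that $A(k)=0$ for odd $k$. Suppose that $\ol A\in\calS^*$ and that $B(k)=0$ for all large $k$. Theorem~\ref{thloc} gives
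\[
x(k)\sim\frac{2\ol A(k)}{-\sigma}\sum_{n\ge1,\ n\equiv k\ (\mathrm{mod}\ 2)}x(n).
\]
Hence $x(k)/\ol A(k)$ converges only when the positive even levels and the odd levels carry equal stationary mass.

\begin{thebibliography}{99}
\bibitem{DFK04} D. Denisov, S. Foss and D. Korshunov, Tail asymptotics for the supremum of a random walk when the mean is not finite, \emph{Queueing Systems} 46 (2004), 15--33.
\end{thebibliography}

\end{document}
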